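\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{gloss}[theorem]{Gloss}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bee}{{\mathbf e}}
\newcommand{\ssH}{\mathsf H}
\newcommand{\ssZ}{\mathsf Z}
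\newcommand{\cE}{\mathcal E}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\Bbe}{\overline\beta}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Emph}[1]{\textbf{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The partition function of the $BC_N$ Haldane--Shastry chain\\
without the freezing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the closed formula for the partition function
of the Haldane--Shastry spin chains of $BC_N$ type, for any number of sites,
any spin and all values of the parameters. The Hamiltonian is shown to be
triangular in an explicit basis of the spin space, labeled by the lattice
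points of a box and ordered by Euclidean length. No dynamical model is used.
\end{abstract}

\section{Introduction}

The spin chain of Haldane and Shastry (HS)~\cite{Ha88,Sh88} and its relatives
are usually solved by a detour. Following Polychronakos~\cite{Po93,Po94}, one
lets the spins move, solves the resulting spin Calogero--Sutherland model, and
sends the coupling constant to infinity so that the particles freeze at the
chain sites. The partition function of the chain then appears as the limit of a
quotient of partition functions of two Schr\"odinger operators.

Let us recall what is known for the root system $BC_N$. The spin $1/2$ chains
with equally spaced sites were studied by Bernard, Pasquier and
Serban~\cite{BPS95}. For arbitrary spin and parameters, the partition function
was found by Enciso, Finkel, Gonz\'alez-L\'opez and
Rodr\'{\i}guez~\cite{EFGR05}. This formula is the central result of Chapter~2 of
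Enciso's thesis~\cite{En09}, where the freezing argument is developed in detail.
The proof given there needs a commuting family of Dunkl operators, the spectra
of the scalar and spin Sutherland models, the concentration of the scalar
eigenfunctions at the equilibrium, and an interchange of a limit with an
infinite trace. Later work has extended the formula and interpreted it in terms
of motifs~\cite{BFG16,CFGR20,FG22}, but all the derivations that we know of pass
through the same limit.

The main result of this paper is a proof of the formula
(Theorem~\ref{T:Z}) that stays inside the finite-dimensional spin space. We
attach a spin vector $v(\bla)$ to each point $\bla$ of a lattice in $\RR^N$
and establish two facts:
\begin{enumerate}
\item The Hamiltonian multiplies $v(\bla)$ by an explicit number, up to vectors
with shorter labels.
\item Every $v(\bla)$ is a combination of vectors whose labels lie in a fixed
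box and are no longer than $\bla$.
\end{enumerate}
The vectors $v(\bla)$ span the spin space, and the number of labels in the box
equals its dimension. Hence the box provides a basis in which the Hamiltonian is
triangular. Apart from linear algebra, the only tools are geometric sums and
Lagrange interpolation.

Several of the ingredients are borrowed. The closest precedent is the work of
Lamers and Serban~\cite{LS22} on the eigenvectors of the original HS chain, in
which the Hamiltonian acts on wedges evaluated at the sites. Our vectors are
$BC_N$ analogs of these ``frozen wedges''. Merging a momentum and a spin into a
single label is standard in the theory of wedge spaces~\cite{KMS95,TU96}. The
first fact above is a remnant of the triangular action of Sutherland operators
on exponentials~\cite{Su72,HO87}. The second is modeled on the straightening of
monomials into descent monomials~\cite{GS84,ABR05}; see also~\cite{St75}. Our
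contribution is to combine these ideas so that one ordering, by Euclidean
length, governs both steps and yields all the multiplicities.

We shall proceed as follows. In Section~\ref{S:chain} we define the chain. The
two facts are proved in Sections~\ref{S:frozen} and~\ref{S:basis}, and the
partition function is computed in Section~\ref{S:Z}. Section~\ref{S:NN}, which
is independent of the rest, applies the mechanism behind the first fact to the
nearest-neighbors (NN) chain of~\cite[Chapter~4]{En09}, the other chain treated
there by freezing.

\section{The spin chain}
\label{S:chain}

Let us fix $N\in\NN$, a spin $M\in\frac12\NN$, two signs $\ep,\ep'=\pm1$ and two
constants $\beta,\beta'>0$, and set
\[
m=2M+1\,,\qquad I=\{-M,-M+1,\dots,M\}\,,\qquad \Bbe=\tfrac12(\beta+\beta')\,.
\]
The spin space $\Sigma$ has the orthonormal basis $\{\ket\bs:\bs\in I^N\}$. The
operator $S_{ij}$ exchanges $s_i$ and $s_j$, $S_i$ changes the sign of $s_i$,
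and $\tilde S_{ij}=S_iS_jS_{ij}$. The \Emph{$\boldsymbol{BC_N}$ HS chain} is the
self-adjoint operator
\begin{equation}\label{H}
\ssH=\frac18\sum_{i\neq j}\bigg[\frac{1-\ep S_{ij}}{\sin^2(\xi_i-\xi_j)}
+\frac{1-\ep\tilde S_{ij}}{\sin^2(\xi_i+\xi_j)}\bigg]
+\frac18\sum_i\bigg(\frac\beta{\sin^2\xi_i}+\frac{\beta'}{\cos^2\xi_i}\bigg)
(1-\ep'S_i)\,,
\end{equation}
whose sites $0<\xi_1<\dots<\xi_N<\pi/2$ solve the equations
\begin{equation}\label{sites}
\beta'\tan\xi_i-\beta\cot\xi_i
=\sum_{j\neq i}\big[\cot(\xi_i-\xi_j)+\cot(\xi_i+\xi_j)\big]\,.
\end{equation}
Our goal is to evaluate $\ssZ(T)=\operatorname{tr}\e^{-\ssH/T}$ for $T>0$.

It is convenient to rewrite these equations in terms of roots. Let $\fW$ be the
group of signed permutations of the coordinates of $\RR^N$, and let $\chi$ be
its character taking the value $\ep$ on transpositions and $\ep'$ on the
reversal of one coordinate. Then
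\[
U_w\ket\bs=\chi(w)\ket{w\bs}
\]
defines a representation of $\fW$ on $\Sigma$. Let $R_+$ consist of the vectors
$\bee_i\pm\bee_j$ ($i<j$), $\bee_i$ and $2\bee_i$, and let $R=R_+\cup(-R_+)$. We
assign to these three kinds of roots, and to their negatives, the constants
$g_\bal=1$, $\beta-\beta'$ and $\beta'$ respectively. The reflection associated
with $\bal\in R$ is
\[
\sigma_\bal\bx=\bx-p_\bal(\bx)\,\bal\,,\qquad
p_\bal(\bx)=\frac{2\,\bal\cdot\bx}{\|\bal\|^2}\,.
\]
The linear form $p_\bal(\bx)$ equals $x_i\pm x_j$, $2x_i$ or $x_i$ up to a sign.
In particular, it is an integer on $\ZZ^N$ and is bounded by $2M$ in absolute
value on $I^N$. Since $4\sin^{-2}2x=\sin^{-2}x+\cos^{-2}x$ and
$2\cot2x=\cot x-\tan x$, Eqs.~\eqref{H} and~\eqref{sites} become
\begin{equation}\label{roots}
\ssH=\sum_{\bal\in R_+}\frac{g_\bal\|\bal\|^2}{8\sin^2(\bal\cdot\bxi)}\,
(1-U_{\sigma_\bal})\,,\qquad
\sum_{\bal\in R_+}g_\bal\cot(\bal\cdot\bxi)\,\bal=0\,.
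\end{equation}

The eigenvalues will be values of the $\fW$-invariant function
\[
E(\bn)=\frac12\sum_{\bal\in R_+}g_\bal\,|\bal\cdot\bn|\,,\qquad\bn\in\ZZ^N\,.
\]
We shall call a vector \Emph{dominant} if its entries are nonincreasing and
nonnegative. For dominant $\bn$, setting $n_{N+1}=0$, we have
\begin{equation}\label{E}
E(\bn)=\sum_{i=1}^Nn_i(\Bbe+N-i)=\sum_{j=1}^N(n_j-n_{j+1})\,\cE_j\,,\qquad
\cE_j=j\big[\Bbe+N-\tfrac12(j+1)\big]>0\,.
\end{equation}

\section{The frozen states}
\label{S:frozen}

We shall start with an identity for the complex numbers
$f_\bn=\e^{2\I\,\bn\cdot\bxi}$, $\bn\in\ZZ^N$. This is the only place where the
site equations are used.

\begin{lemma}\label{L:scalar}
For all $\bn\in\ZZ^N$,
\begin{equation}\label{scalar}
\sum_{\bal\in R_+}\frac{g_\bal\|\bal\|^2}{8\sin^2(\bal\cdot\bxi)}\,
(f_\bn-f_{\sigma_\bal\bn})
=E(\bn)f_\bn+\frac12\sum_{\bal\in R}\,\sum_{0<r<p_\bal(\bn)}
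g_\bal\|\bal\|^2\big(p_\bal(\bn)-r\big)f_{\bn-r\bal}\,.
\end{equation}
\end{lemma}

\begin{proof}
The summand on the left is even in $\bal$ and vanishes when $\bal\cdot\bn=0$, so
we may sum instead over the roots $\bal\in R$ with $\bal\cdot\bn>0$. For such a
root put $p=p_\bal(\bn)\in\NN$, $\theta=\bal\cdot\bxi$ and $z=\e^{-2\I\theta}$.
Then $f_{\bn-r\bal}=z^rf_\bn$ and $\sigma_\bal\bn=\bn-p\bal$. From
\[
4\sin^2\theta=(1-z)(1-z^{-1})\,,\qquad
\frac{z^t}{1-z^{-1}}=\frac{1+\I\cot\theta}2+\sum_{r=1}^tz^r
\]
we obtain
\[
\frac{1-z^p}{4\sin^2\theta}=\sum_{t=0}^{p-1}\frac{z^t}{1-z^{-1}}
=\frac p2\,(1+\I\cot\theta)+\sum_{r=1}^{p-1}(p-r)z^r\,.
\]
Let us multiply by $\frac12g_\bal\|\bal\|^2f_\bn$ and sum over $\bal$. The last
term gives the double sum in~\eqref{scalar}. The first one gives $f_\bn$ times
\[
\frac12\sum_{\bal\cdot\bn>0}g_\bal\,(\bal\cdot\bn)
\big(1+\I\cot(\bal\cdot\bxi)\big)
=E(\bn)+\frac\I2\;\bn\cdot\sum_{\bal\in R_+}g_\bal\cot(\bal\cdot\bxi)\,\bal\,,
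\]
which equals $E(\bn)$ by Eq.~\eqref{roots}.
\end{proof}

Consider now the set of \Emph{labels} $\Gamma=(\ZZ+M)^N$. Dividing by $m$ with
remainder in $I$, each $\bla\in\Gamma$ is uniquely written as
\begin{equation}\label{division}
\bla=m\bn+\bs\,,\qquad\bn\in\ZZ^N\,,\quad\bs\in I^N\,.
\end{equation}
We define $E_\bla=E(\bn)$ and the \Emph{frozen state}
\[
v(\bla)=\sum_{w\in\fW}f_{w\bn}\,U_w\ket\bs\in\Sigma\,.
\]
As $I=-I$, the decomposition~\eqref{division} commutes with the action of $\fW$.
A change of the summation variable then shows that
\begin{equation}\label{equiv}
v(u\bla)=\chi(u)\,v(\bla)\,,\qquad u\in\fW\,.
\end{equation}

\begin{proposition}\label{P:triang}
For each $\bla\in\Gamma$, the vector $(\ssH-E_\bla)\,v(\bla)$ is a linear
combination of states $v(\bmu)$ with $\|\bmu\|<\|\bla\|$.
\end{proposition}

\begin{proof}
Since $U_{\sigma_\bal}v(\bla)=\sum_wf_{\sigma_\bal w\bn}U_w\ket\bs$, we have
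$\ssH v(\bla)=\sum_wc_wU_w\ket\bs$, where $c_w$ is the left-hand side
of~\eqref{scalar} with $w\bn$ in place of $\bn$. We apply Lemma~\ref{L:scalar}
and replace $\bal$ by $w\bal$ in the double sum. As $E$ and $g_\bal$ are
$\fW$-invariant and $p_{w\bal}(w\bn)=p_\bal(\bn)$, this yields
\[
(\ssH-E_\bla)\,v(\bla)=\frac12\sum_{\bal\in R}\,\sum_{0<r<p_\bal(\bn)}
g_\bal\|\bal\|^2\big(p_\bal(\bn)-r\big)\,v(\bla-mr\bal)\,.
\]
In each term $p_\bal(\bla)-mr=m\big(p_\bal(\bn)-r\big)+p_\bal(\bs)\geq m-2M=1$,
and therefore
\[
\|\bla\|^2-\|\bla-mr\bal\|^2=mr\|\bal\|^2\big(p_\bal(\bla)-mr\big)>0\,.\qedhere
\]
\end{proof}

\section{A basis of the spin space}
\label{S:basis}

Let us set
\[
M_+=\lfloor M\rfloor+1\,,\qquad M_-=\lceil M\rceil\,,\qquad
\kappa=M+1-M_{\ep'}\,.
\]
Thus $\kappa$ is the least nonnegative element of $\ZZ+M$ if $\ep'=1$, and the
least positive one if $\ep'=-1$. The \Emph{gaps} of a label $\bla$ are the
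integers
\[
d_j(\bla)=\lambda_j-\lambda_{j+1}-\delta_{-1,\ep}\quad(j<N)\,,\qquad
d_N(\bla)=\lambda_N-\kappa\,.
\]
They define a bijection $\Gamma\to\ZZ^N$. Adding the vector
$\bom_j=\bee_1+\dots+\bee_j$ to a label increases $d_j$ by one and leaves the
other gaps unchanged.

We shall say that $\bla$ is \Emph{admissible} if all its gaps are nonnegative.
Equivalently, $\bla$ is dominant, has no repeated entries if $\ep=-1$, and has
no zero entry if $\ep'=-1$. We shall say that $\bla$ is \Emph{reduced} if all
its gaps lie in $\{0,1,\dots,m-1\}$. There are exactly $m^N=\dim\Sigma$ reduced
labels.

\begin{lemma}\label{L:straight}
Each state $v(\bla)$ is a linear combination of states $v(\bla')$ with $\bla'$
reduced and $\|\bla'\|\leq\|\bla\|$.
\end{lemma}

\begin{proof}
We use induction on the nonnegative integer $4\|\bla\|^2$. By Eq.~\eqref{equiv}
we can take $\bla$ dominant. If $\bla$ is not admissible, it is fixed by a
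transposition or a reversal $u$ with $\chi(u)=-1$, so $v(\bla)=0$. If $\bla$ is
reduced there is nothing to prove.

In the remaining case $\bla$ is admissible and $d_j(\bla)\geq m$ for some $j$.
Then $\bmu=\bla-m\bom_j$ is admissible, and $\|\bmu\|<\|\bla\|$. The orbit
$O=\fW\bom_j$ consists of the vectors with $j$ entries $\pm1$ and all others
zero. The number $c=\sum_{\bnu\in O}f_\bnu$ satisfies
$c\,f_{w\bn}=\sum_{\bnu\in O}f_{w(\bn+\bnu)}$ for all $w$ and $\bn$, so that
\begin{equation}\label{relation}
c\,v(\bmu)=\sum_{\bnu\in O}v(\bmu+m\bnu)\,.
\end{equation}
Since $\bmu$ is dominant, for every $\bnu\in O$ we have
\[
\|\bla\|^2-\|\bmu+m\bnu\|^2=2m\,(\mu_1+\dots+\mu_j-\bmu\cdot\bnu)\geq0\,.
\]
Equality requires that the support of $\bnu$ select $j$ largest entries of
$\bmu$, and that $\nu_i=-1$ occur only where $\mu_i=0$. In that case
$\bnu=u\bom_j$, where $u$ is a product of transpositions of equal entries of
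$\bmu$ and of reversals of zero entries of $\bmu$. Then $u\bmu=\bmu$, and
$\chi(u)=1$ because $\bmu$ is admissible. Hence
$v(\bmu+m\bnu)=v(u\bla)=v(\bla)$.

Equality does hold for $\bnu=\bom_j$. Therefore Eq.~\eqref{relation} expresses a
positive integer multiple of $v(\bla)$ through states with strictly shorter
labels, to which the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{P:basis}
The states $v(\bla)$ with $\bla$ reduced form a basis of $\Sigma$. If they are
ordered by increasing $\|\bla\|$, with ties broken arbitrarily, the matrix of
$\ssH$ is triangular with diagonal elements $E_\bla$.
\end{proposition}

\begin{proof}
The $2N$ numbers $\e^{\pm2\I\xi_j}$ are distinct. Let $L_i$ be a polynomial
equal to $1$ at $\e^{2\I\xi_i}$ and to $0$ at the other $2N-1$ numbers, and
expand $\prod_iL_i(\e^{2\I x_i})=\sum_\bn a_\bn\e^{2\I\,\bn\cdot\bx}$. Evaluating
at $\bx=w^{-1}\bxi$ we find that $\sum_\bn a_\bn f_{w\bn}$ equals $1$ if $w$ is
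the identity and $0$ otherwise. Hence
\[
\sum_\bn a_\bn\,v(m\bn+\bs)=\ket\bs\,,\qquad\bs\in I^N\,,
\]
and the frozen states span $\Sigma$. By Lemma~\ref{L:straight}, so do those with
reduced labels. As there are $\dim\Sigma$ reduced labels, we have a basis. The
triangularity follows from Proposition~\ref{P:triang} and
Lemma~\ref{L:straight}.
\end{proof}

\begin{example}
Take $N=2$, $M=\frac12$, $\ep=\ep'=1$ and $\beta=\beta'=1$, so that $\cE_1=2$
and $\cE_2=3$. The reduced labels are $(\frac12,\frac12)$, $(\frac32,\frac12)$,
$(\frac32,\frac32)$ and $(\frac52,\frac32)$. They correspond to $\bn=(0,0)$,
$(1,0)$, $(1,1)$ and $(1,1)$, with energies $0,2,3,3$. On the other hand, the
sites are given by $\cos2\xi_1=-\cos2\xi_2=1/\sqrt3$, and
\[
\ssH=\tfrac34(1-S_{12})+\tfrac14(1-\tilde S_{12})+\tfrac34(2-S_1-S_2)
\]
has indeed these eigenvalues.
\end{example}

\section{The partition function}
\label{S:Z}

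Let $\fP_N$ be the set of finite sequences $\bk=(k_1,\dots,k_r)$ of positive
integers with sum $N$. Given $\bk\in\fP_N$, we write
\[
K_j=k_1+\dots+k_j\,,\qquad
N_j=\cE_{K_j}=K_j\big(\Bbe+N-\tfrac12-\tfrac12K_j\big)\,.
\]
We can now prove the main result of~\cite[Chapter~2]{En09}.

\begin{theorem}\label{T:Z}
Let $q=\e^{-1/T}$. The partition function of the chain~\eqref{H} is
\begin{multline}\label{Z}
\ssZ(T)=\prod_{i=1}^N\Big[1-q^{i[\Bbe+N-\frac12(i+1)]}\Big]
\sum_{\bk\in\fP_N}\Bigg\{\prod_{j=1}^{r-1}
\bigg[\binom{2M+1+\delta_{1,\ep}(k_j-1)}{k_j}\frac{q^{N_j}}{1-q^{N_j}}\bigg]\\
\times\bigg[\binom{M_{\ep'}+\delta_{1,\ep}(k_r-1)}{k_r}
+\binom{2M+1+\delta_{1,\ep}(k_r-1)}{k_r}\frac{q^{N_r}}{1-q^{N_r}}\bigg]\Bigg\}\,.
\end{multline}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:basis}, $\ssZ(T)$ is the sum of $q^{E_\bla}$ over the
reduced labels. If $\bla=m\bn+\bs$ is admissible then $\bn$ is dominant, because
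$n_i$ is the integer nearest to $\lambda_i/m$. Hence, by Eq.~\eqref{E}, adding
$m\bom_j$ to an admissible label increases $E_\bla$ by $\cE_j$. Dividing the
gaps by $m$, each admissible label is uniquely a reduced one plus
$m\sum_jt_j\bom_j$ with $t_j\in\NN_0$. Summing the geometric series, we obtain
\begin{equation}\label{quotient}
\ssZ(T)=\prod_{j=1}^N\big(1-q^{\cE_j}\big)
\sum_{\bla\text{ admissible}}q^{E_\bla}\,.
\end{equation}

It remains to group the admissible labels according to $\bn$. A dominant $\bn$
splits into maximal blocks of equal entries, whose lengths form some
$\bk\in\fP_N$. The vectors with a given $\bk$ are
\[
\bn=\sum_{j=1}^rt_j\bom_{K_j}\,,\qquad t_1,\dots,t_{r-1}\geq1\,,\quad t_r\geq0\,,
\]
and they have $E(\bn)=\sum_jt_jN_j$. Let us count the $\bs\in I^N$ for which
$\bla=m\bn+\bs$ is admissible. If $n_i>n_{i+1}$ then
$\lambda_i-\lambda_{i+1}\geq1$, and if $n_N>0$ then
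$\lambda_N\geq M+1\geq\kappa$, so these gaps impose no condition. What is left
is that $\bs$ be nonincreasing ($\ep=1$) or strictly decreasing ($\ep=-1$) on
each block and that, when $t_r=0$, the last block take its values in
$\{\kappa,\dots,M\}$.

A block of length $k$ can be filled in this way from $a$ available values in
$\binom{a+\delta_{1,\ep}(k-1)}k$ ways. Here $a=M_{\ep'}$ for the last block when
$t_r=0$, and $a=2M+1$ in all other cases. The sum over $t_1,\dots,t_r$ is thus
the expression in braces in Eq.~\eqref{Z}.
\end{proof}

\begin{gloss}
Equation~\eqref{quotient} explains why the freezing trick gives the right
answer. The series over admissible labels and the product
$\prod_j(1-q^{\cE_j})^{-1}$ are precisely the large coupling limits of the
partition functions of the spin and scalar Sutherland models computed
in~\cite[Section~2.5]{En09}. Once those two limits are known,
Eq.~\eqref{quotient} is the freezing formula, with no need for estimates on the
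eigenfunctions. Dividing by the scalar partition function corresponds to
reducing the gaps modulo $m$.
\end{gloss}

\begin{remark}
Each $\bs\in I^N$ is the remainder of exactly one reduced label. For this label
$n_j-n_{j+1}=1$ if $d_j(\bs)<0$, and $n_j-n_{j+1}=0$ otherwise, since
$-m\leq d_j(\bs)<m$. By Proposition~\ref{P:basis}, the eigenvalues of $\ssH$,
counted with multiplicity, are therefore
\[
\sum_{j:\,d_j(\bs)<0}\cE_j\,,\qquad\bs\in I^N\,.
\]
Descriptions of this kind, in terms of motifs or vertex models, were deduced
in~\cite{BFG16,CFGR20} from the partition function. Here they are read off the
diagonal of $\ssH$.
\end{remark}

\section{The NN chain}
\label{S:NN}

In Lemma~\ref{L:scalar} the site equations disposed of the terms with a simple
pole. We shall now see that the same cancellation proves the main result
of~\cite[Chapter~4]{En09}. In this section $N\geq2$, site indices are taken
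modulo $N$, and
\[
\ssH=\sum_l\frac{1-S_{l,l+1}}{(\xi_l-\xi_{l+1})^2}\,,\qquad
\xi_l=\frac1{\xi_l-\xi_{l-1}}+\frac1{\xi_l-\xi_{l+1}}\,,\qquad
\xi_1<\dots<\xi_N\,.
\]
For a permutation $w$, let $S_w$ move the $i$-th spin to the site $w(i)$, and
let $F^w(\bx)=F(x_{w(1)},\dots,x_{w(N)})$. We fix $\psi\in\Sigma$ and define,
for any polynomial $F$,
\[
V(F)=\frac1{N!}\sum_wF^w(\bxi)\,S_w\psi\,,\qquad
A\psi=\frac1{N!}\sum_l\sum_{w\{1,2\}=\{l,l+1\}}S_w\psi\,.
\]
The condition that $A\psi$ be invariant under all permutations defines the
subspace denoted by $\Sigma'$ in~\cite{En09}.

\begin{theorem}
The vectors
\begin{align*}
\phi_0&=V(1)\,,&
\phi_2&=V\big(x_1^2+(N-1)x_1x_2\big)&&\text{if }\psi\in\Sigma'\,,\\
\phi_1&=V(x_1)\,,&
\phi_3&=V\big(x_1x_2(x_1-x_2)+2x_1\big)&&\text{if }S_{12}\psi=-\psi
\end{align*}
satisfy $\ssH\phi_d=d\,\phi_d$ for $d=0,1,2,3$.
\end{theorem}

\begin{proof}
Let $K_{l,l+1}$ exchange the variables $x_l$ and $x_{l+1}$, and set
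\[
Q_l=\frac{1-K_{l,l+1}}{(x_l-x_{l+1})^2}
-\frac{\partial_l-\partial_{l+1}}{x_l-x_{l+1}}\,.
\]
(The sum of these operators is, up to a factor, the interaction term of the
operator $T_0$ in~\cite[Section~3.2]{En09}.) By the site equations,
$\sum_l(\xi_l-\xi_{l+1})^{-1}(\partial_l-\partial_{l+1})=\sum_l\xi_l\partial_l$.
Moreover, applying $S_{l,l+1}$ to $V(F)$ replaces each $F^w$ by
$K_{l,l+1}F^w$. Hence, by Euler's identity, if $F$ is homogeneous of degree $d$
then
\[
(\ssH-d)\,V(F)=\frac1{N!}\sum_w\sum_l(Q_lF^w)(\bxi)\,S_w\psi\,.
\]
Put $t=x_l-x_{l+1}$. If $c_0,\dots,c_3$ depend only on $x_l+x_{l+1}$ and the
remaining variables, then $Q_l(c_0+c_1t+c_2t^2+c_3t^3)=-4c_2-4c_3t$. Let
$\theta_i=1$ if $i\in\{l,l+1\}$ and $\theta_i=0$ otherwise. It follows that
$Q_l1=Q_lx_i=0$ and, for $i\neq j$,
\[
Q_lx_i^2=-\theta_i\,,\qquad Q_l(x_ix_j)=\theta_i\theta_j\,,\qquad
Q_l\big(x_ix_j(x_i-x_j)\big)=\theta_jx_i-\theta_ix_j\,.
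\]
This settles the cases $d=0,1$. Since each index lies in $\{l,l+1\}$ for exactly
two values of $l$, it also gives
\[
(\ssH-2)\phi_2=(N-1)A\psi-2\phi_0\,,\qquad
(\ssH-3)\phi_3=2V(x_1-x_2)-4\phi_1\,.
\]
If $\psi\in\Sigma'$, then $A\psi$ equals its own symmetrization, which is
$2N(N-2)!\,\phi_0/N!=2\phi_0/(N-1)$. If $S_{12}\psi=-\psi$, then
$V(x_2)=-\phi_1$. Thus both right-hand sides vanish.
\end{proof}

\section{Conclusions}

We have recovered the two results on spin chains that are obtained by freezing
in Sections~2.5 and~4.3 of~\cite{En09}, under the same hypotheses and without
taking a strong coupling limit. In both cases the equilibrium equations alone
determine how the chain acts on symmetrized polynomials evaluated at the sites.
For the $BC_N$ chain this action is triangular on a spanning family, and the
relation~\eqref{relation} extracts a basis from it. For the NN chain we only
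control a few polynomials of low degree, and our argument does not address the
conjecture of~\cite{En09} that these account for all its integer eigenvalues.
The results of that thesis on the dynamical models themselves are neither used
nor reproved here.

\end{document}
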